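\documentclass[reqno,10pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\Large On thin subbases of arbitrary asymptotic bases of order $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

{\bf Abstract.} Let $h\geq2$ and $j\geq1$ be integers. We prove that every
asymptotic basis of order $h$ contains an asymptotic basis of order
$hj+25h^3$ with $O(x^{1/j})$ elements up to $x$, and that order at least $hj$
is necessary in general. Hence the best exponent that can be guaranteed for
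subbases of order $k$ is $h/k+O_h(k^{-2})$. If only the integers up to $x$ have
to be represented, then $x^{(1+o(1))/k}$ elements always suffice as
$k\to\infty$. The thin subbasis theorems of Wirsing, Vu and others depend on
estimates for the number of representations by a particular sequence. Our
results assume only that the given set is a basis.

\section{Introduction}
Write $\Nzero=\{0,1,2,\ldots\}$. For $A\subseteq\Nzero$ and a positive integer
$h$, let
\[
 A(x)=|A\cap[1,x]|,\qquad hA=\{a_1+\cdots+a_h:a_i\in A\}.
\]
The set $A$ is an \emph{asymptotic basis of order $h$} when
$\Nzero\setminus hA$ is finite. It is then an asymptotic basis of every larger
order, and $A(x)\gg x^{1/h}$. A \emph{subbasis of order $k$} is a subset of $A$
that is an asymptotic basis of order $k$.

There are two classical senses in which an asymptotic basis $A$ of order $h$
can be small (see \cite{Nsurvey}). It is \emph{minimal} if it has no proper
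subbasis of order $h$, and it is \emph{thin} if $A(x)\ll x^{1/h}$. In 1988,
Nathanson \cite{N} obtained bases with both properties by distributing the
binary digits among $h$ classes. His bases are even \emph{strongly minimal}:
for each $a\in A$, there are $\gg_a A(x)^{h-1}$ integers up to $x$ that cannot
be represented without $a$. In 2026, Chen and Yan \cite{CY} determined all
strongly minimal bases of this type. Their criterion has the following
consequence.\\
{\bf Theorem A.} Let $W_1,\ldots,W_h$ be infinite sets that partition $\Nzero$,
and let $A$ consist of the positive integers whose nonzero binary digits all
have positions in a single $W_i$. If $A$ is strongly minimal of order $h$, then
$A$ is thin.

It is harder to find small bases inside a prescribed basis. For the squares
this was begun by Choi, Erd\H os and Nathanson \cite{CEN,EN} and continued by
Z\"ollner \cite{Z}. In 1986, Wirsing \cite{W} proved the following.\\
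{\bf Theorem B.} The squares have a subbasis $B$ of order $4$ with
$B(x)\ll(x\log x)^{1/4}$.

In 2000, Vu \cite{V} answered a question of Nathanson on higher powers.\\
{\bf Theorem C.} Let $d\geq2$, and let $k$ be large in terms of $d$. The $d$th
powers have a subbasis $B$ of order $k$ with $B(x)\ll(x\log x)^{1/k}$.

Wooley \cite{Wo} and Pliego \cite{P} reduced the number of summands in
Theorem~C. T\'afula \cite{T1,T2} gave a general criterion, which applies to
powers of primes and to Piatetski-Shapiro sequences. It requires a regularly
varying counting function, a mean value estimate of Hua type, and estimates for
weighted numbers of representations. These results suggest the following
question.\\
{\bf Problem.} Does every asymptotic basis of order $h$ have subbases with
$O(x^\varepsilon)$ elements up to $x$, for each $\varepsilon>0$? If so, how
large must their order be?

The order certainly has to increase. For example, a subbasis of order $h$ of
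$\{1\}\cup\{0,h,2h,\ldots\}$ contains all large multiples of $h$. We show that
the first question has a positive answer, and we determine the order up to an
additive constant depending only on $h$.

\begin{theorem}\label{thm1}
Let $h\geq2$ and $j\geq1$ be integers. Every asymptotic basis $A$ of order $h$
has a subbasis $B$ of order $hj+25h^3$ such that
\[
 B(x)\ll x^{1/j}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
For every $h\geq2$ there is an asymptotic basis $A$ of order $h$ with the
following property. If $B$ is a subbasis of $A$ of order $k$ and
$B(x)\ll x^\gamma$, then $\gamma\lfloor k/h\rfloor\geq1$. In particular,
$B(x)\ll x^{1/j}$ implies $k\geq hj$.
\end{theorem}

Let $\gamma(h,k)$ be the infimum of all $\gamma$ such that every asymptotic
basis of order $h$ has a subbasis $B$ of order $k$ with $B(x)\ll x^\gamma$.
Taking $j=\lfloor(k-25h^3)/h\rfloor$ in Theorem~\ref{thm1} and using
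Theorem~\ref{thm2}, we obtain the next statement.

\begin{corollary}\label{cor1}
If $h\geq2$ and $k>26h^3$, then
\[
 \frac hk\leq\gamma(h,k)\leq\frac h{k-26h^3}.
\]
\end{corollary}

Thus the exponent is larger by a factor $h$ than the counting bound $1/k$. This
factor disappears in the finite version of the problem, which is the version
studied for squares in \cite{CEN}.

\begin{theorem}\label{thm3}
Let $A$ be an asymptotic basis of order $h\geq2$, and let $j\geq1$ and
$k\geq j+7h^2\sqrt j$ be integers. There is an integer $n_1$ such that, for
every $x\geq2$, some set $B_x\subseteq A$ satisfies
\[
 |B_x|\ll x^{1/j}\log x,\qquad [n_1,x]\cap\Z\subseteq kB_x.
\]
\end{theorem}

\begin{remark}\label{rem1}
For the classical sequences, Theorems B and C are stronger than
Theorem~\ref{thm1}. Theorem~\ref{thm2} shows that their exponent $1/k$ cannot
be deduced from the basis property alone. We have not been able to settle the
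corresponding question for minimality: does every asymptotic basis contain a
minimal asymptotic basis of some order? For the original order the answer is
negative, even when there are many representations \cite{LL}.
\end{remark}

The proof of Theorem~\ref{thm1} starts from a covering lemma. Up to a shift, it
replaces each of the $h$ summands of an integer by $j$ elements of a sparse
set. This accounts for the term $hj$, but it represents only some of the
integers. The rest have to be reached with $O(h^3)$ further summands. The
obstacle is that the representation of a large integer may use very small
elements of $A$, and few of those can be kept. Lemma~\ref{lem3} deals with this
for integers of a given size, and Lemma~\ref{lem5} controls how many different
sizes draw on the same small elements.

We fix the following notation for Sections 2, 3 and 5. Intervals denote sets of
integers, except for the real intervals $J_d$ in Lemma~\ref{lem5}. Translating
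$A$ does not affect Theorems~\ref{thm1} and~\ref{thm3}, so we assume $0\in A$.
We always put $0$ into the subset under construction, so it is enough to use
\emph{at most} the stated number of summands. Choose a power of two $N_*\geq2$
such that $hA$ contains every integer $u\geq N_*$, and for each such $u$ fix a
representation
\[
 u=a_1(u)+\cdots+a_h(u),\qquad a_i(u)\in A,\qquad
 a_1(u)\leq\cdots\leq a_h(u).
\]
We call the $a_i(u)$ the \emph{summands} of $u$. For a set $U$ of such
integers and $0\leq t\leq h$, put
\[
 \Sigma_t(U)=\{a_i(u):u\in U,\ t<i\leq h\}.
\]
A \emph{scale} is a power of two $N\geq N_*$, and $I_N=[8N,16N)$. The
\emph{level} $\ell(a)$ of $a\in\Nzero$ is the least positive integer $\ell$
with $a\leq2^\ell$. The letter $\lambda$ always denotes a positive integer.

A \emph{distribution} is a finitely supported function $f:\Z\to[0,1]$ with sum
$1$. We write $*$ for convolution, $\|\cdot\|_p$ for the $\ell^p$ norm, and
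$\widehat f(\theta)=\sum_nf(n)e^{2\pi in\theta}$. Convolution with a
distribution does not increase $\|\cdot\|_\infty$. Let $\cF(N,r)$ be the set of
distributions $f$ supported on $[0,N)$ with $\|f\|_\infty\leq r/N$. We say that
a distribution $\mu$ is \emph{$(r,\delta)$-complete at $N$} if there is an
integer $c$ such that
\begin{equation}\label{eq:complete}
 (f*g*\mu)(n)\geq\frac\delta N
 \qquad\text{for all } f,g\in\cF(N,r)\text{ and all } n\in[c,c+4N).
\end{equation}
This property is preserved when $\mu$ is translated and when $r$ or $\delta$ is
decreased.

\section{Lemmas}

The first lemma is a statistical form of the iterated covering argument of
Chang \cite{C}; compare Sanders \cite{S}.

\begin{lemma}\label{lem1}
Let $X\geq1$, $P\subseteq[0,X]$ and $j\geq1$. There are a set $L\subseteq P$
with $|L|\leq5jX^{1/j}$ and a finite nonempty set $S\subseteq\Z$ such that, for
every $a\in P$, at least half of the elements $z\in S$ satisfy
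$a+z\in j(L\cup\{0\})$.
\end{lemma}

\begin{proof}
Put $K=\lfloor4X^{1/j}\rfloor+1$ and $S_0=\{0\}$. Given $S_t$, choose elements
$a\in P$ one at a time, subject to the condition that more than half of $a+S_t$
lies outside the translates of $S_t$ already chosen. Continue until $K$
elements have been chosen or no further choice is possible, and let $T_t$ be
the set obtained. If $|T_t|=K$, put $S_{t+1}=T_t+S_t$, so that
$|S_{t+1}|>K|S_t|/2$. Otherwise stop.

If $S_j$ were defined, then $|S_j|>(K/2)^j>2^jX\geq jX+1$, although
$S_j\subseteq[0,jX]$. Hence we stop at some $t<j$. Take $S=S_t$ and
$L=T_0\cup\cdots\cup T_t$. Then $|L|\leq jK\leq5jX^{1/j}$, and for every
$a\in P$ at least half of $a+S$ lies in $T_t+S\subseteq j(L\cup\{0\})$.
\end{proof}

The next lemma is Maurey's sampling method, which is also the basis of the work
of Croot and Sisask \cite{CS}.

\begin{lemma}\label{lem2}
There is an absolute constant $C_0\geq1$ with the following property. Let
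$p\geq2$ and $m\geq1$, and let $v$ be a random vector taking finitely many
values, all with $\|v\|_p\leq K$. Then there are values $v_1,\ldots,v_m$ of
$v$, not necessarily distinct, such that
\[
 \Bigl\|\frac1m\sum_{i=1}^mv_i-\E v\Bigr\|_p\leq C_0K\sqrt{p/m}.
\]
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_m$ be independent copies of $v$. We symmetrize, apply
Khintchine's inequality in each coordinate, and then use the triangle
inequality in $\ell^{p/2}$. This gives
\[
 \E\Bigl\|\sum_{i=1}^m(v_i-\E v)\Bigr\|_p^p
 \leq(C_0\sqrt p)^p\,\E\Bigl\|\sum_{i=1}^m|v_i|^2\Bigr\|_{p/2}^{p/2}
 \leq(C_0\sqrt p)^p(mK^2)^{p/2}.
\]
Some outcome does not exceed the expectation.
\end{proof}

A random sample of $O(\log N)$ points approximates the Fourier transform of a
subset of $I_N$, as in the abelian case of the theorem of Alon and Roichman
\cite{AR}. The summands of such a sample might include all small elements of
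$A$. We avoid this by sampling one summand at a time. The resulting bound
\eqref{eq:graded} does not depend on $N$.

\begin{lemma}\label{lem3}
There is a constant $C_1=C_1(h)$ with the following property. Let $N$ be a
scale, let $R\geq2$, and let $\omega$ be the uniform distribution on a set
$\Omega\subseteq I_N$ with $|\Omega|\geq N/R$. Then there is a distribution
$\sigma$ supported on $\Omega$ such that
\begin{equation}\label{eq:approx}
 \|f*g*(\sigma-\omega)\|_\infty\leq\frac1{RN}
\end{equation}
for all distributions $f,g$ with $\|f\|_\infty,\|g\|_\infty\leq R/N$, and
\begin{equation}\label{eq:graded}
 |\Sigma_0(\supp\sigma)\cap[0,2^\lambda]|\leq(R\lambda)^{C_1}
 \qquad(\lambda\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 \eta=\frac1{8hR^2},\qquad
 V_\lambda=64R(8^\lambda/\eta)^h,\qquad
 m_\lambda=\lceil4C_0^2\eta^{-2}\log_2V_\lambda\rceil.
\]
Let $\Theta=\{i/(64N):0\leq i<64N\}$ and
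$\|\nu\|_\Theta=\max_{\theta\in\Theta}|\widehat\nu(\theta)|$. For a tuple
$\bb=(b_1,\ldots,b_t)$, let $\Omega_\bb$ be the set of $u\in\Omega$ with
$a_i(u)=b_i$ for $1\leq i\leq t$. When this set is nonempty, let $\omega_\bb$
be the uniform distribution on it.

For $0\leq t\leq h$ we construct a finite set $\cP_t$ of $t$-tuples and a
function
\[
 \sigma_t=\sum_{\bb\in\cP_t}w_\bb\,\omega_\bb,\qquad
 w_\bb\geq0,\qquad\sum_{\bb\in\cP_t}w_\bb\leq1.
\]
Each tuple in $\cP_{t+1}$ will extend a tuple in $\cP_t$, and the following
will hold.
\begin{enumerate}
\item[(i)] $\|\sigma_t-\omega\|_\Theta\leq2t\eta$.
\item[(ii)] For every $\lambda$, at most $(\lambda m_\lambda)^t$ tuples
$\bb\in\cP_t$ have all their entries in $[0,2^\lambda]$, and each of them
satisfies $|\Omega_\bb|\geq(N/R)(\eta8^{-\lambda})^t$.
\end{enumerate}
For $t=0$ take the empty tuple and $\sigma_0=\omega$.

Suppose that $t<h$ and fix $\bb\in\cP_t$. We have
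\[
 \omega_\bb=\sum_b\pi(b)\,\omega_{(\bb,b)},\qquad
 \pi(b)=|\Omega_{(\bb,b)}|/|\Omega_\bb|.
\]
Delete the terms with $\pi(b)<\eta8^{-\ell(b)}$. Their total weight is at most
$\eta$, because $\sum_{b\geq0}8^{-\ell(b)}<1$. Consider the remaining $b$ of a
fixed level $\lambda$, if there are any. No entry of $\bb$ exceeds such a $b$,
so (ii) gives
\[
 |\Omega_{(\bb,b)}|\geq(N/R)(\eta8^{-\lambda})^{t+1}.
\]
By Parseval's identity modulo $64N$,
\[
 \sum_{\theta\in\Theta}|\widehat\omega_{(\bb,b)}(\theta)|^2
 =\frac{64N}{|\Omega_{(\bb,b)}|}\leq V_\lambda.
\]
Since $|\widehat\omega_{(\bb,b)}|\leq1$, the vector
$(\widehat\omega_{(\bb,b)}(\theta))_{\theta\in\Theta}$ has $\ell^p$ norm at
most $2$ for $p=\log_2V_\lambda$. By Lemma~\ref{lem2}, the $\pi$-weighted mean
of these $\omega_{(\bb,b)}$ is within $\eta$, in the norm $\|\cdot\|_\Theta$,
of an average of $m_\lambda$ of them. Replace the mean by this average, keeping
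its total weight.

Doing this for every $\lambda$ and every $\bb\in\cP_t$ defines $\cP_{t+1}$ and
$\sigma_{t+1}$, and $\|\sigma_{t+1}-\sigma_t\|_\Theta\leq2\eta$. Each $\bb$ has
at most $m_1+\cdots+m_\lambda\leq\lambda m_\lambda$ extensions with last entry
at most $2^\lambda$. Hence (i) and (ii) hold for $t+1$.

By (i) at $\theta=0$, the total mass of $\sigma_h$ is at least $1-2h\eta$. Let
$\sigma$ be $\sigma_h$ divided by its total mass. Then
$\|\sigma-\omega\|_\Theta\leq4h\eta$. After multiplication by
$e^{-24\pi iN\theta}$, the function $\widehat\sigma-\widehat\omega$ is a
trigonometric polynomial of degree at most $4N$. Every real $\theta$ is within
$1/(128N)$ of $\Theta$ modulo $1$, and $8\pi/128<1/2$. Bernstein's inequality
therefore yields
\[
 \sup_\theta|\widehat\sigma(\theta)-\widehat\omega(\theta)|
 \leq8h\eta=R^{-2}.
\]
By Fourier inversion and the Cauchy--Schwarz inequality, the left side of
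\eqref{eq:approx} is at most $R^{-2}\|f\|_2\|g\|_2\leq1/(RN)$.

Finally, if $u\in\supp\sigma$ and $a_t(u)\leq2^\lambda$, then $a_t(u)$ is the
last entry of one of the tuples counted in (ii). So the left side of
\eqref{eq:graded} is at most $h(\lambda m_\lambda)^h$. As
$m_\lambda\ll_hR^4(\lambda+\log R)$ and $R\lambda\geq2$, this is at most
$(R\lambda)^{C_1}$ for a suitable $C_1$.
\end{proof}

\begin{lemma}\label{lem4}
Let $N$ be a scale, let $r,\rho\geq1$ and $0<\varepsilon\leq1$, and let
$\omega$ be the uniform distribution on a set $\Omega\subseteq I_N$ with
$|\Omega|\geq N/\rho$. There is a distribution $\tau$, supported on
$O(\varepsilon^{-2}\rho^2\log 8r)$ points of $\Omega$, such that
\[
 \|f*\omega*(\tau-\omega)\|_\infty\leq\frac\varepsilon N
 \qquad(f\in\cF(N,r)).
\]
\end{lemma}

\begin{proof}
Let $p=\log_28r$ and $m=\lceil4C_0^2\varepsilon^{-2}\rho^2p\rceil$. Every
translate of $\omega$ has $\ell^p$ norm
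$|\Omega|^{1/p-1}\leq(\rho/N)(8N)^{1/p}$. Apply Lemma~\ref{lem2} to the
translate of $\omega$ by a uniformly random element of $\Omega$. We obtain an
average $\tau$ of $m$ point masses in $\Omega$ with
\[
 \|\omega*(\tau-\omega)\|_p\leq\frac\varepsilon{2N}(8N)^{1/p}.
\]
Also $\|f\|_{p/(p-1)}\leq\|f\|_\infty^{1/p}\leq(r/N)^{1/p}$. Since
$(8r)^{1/p}=2$, H\"older's inequality gives the result.
\end{proof}

The last lemma of this section carries completeness from one scale to all
larger scales.

\begin{lemma}\label{lem5}
There is a constant $C_2=C_2(h)$ with the following property. Let $r\geq1$, and
let $\mu$ be $(2^{10h}r,\delta)$-complete at a scale $M$. Then there is a set
$D\subseteq A\cap(M/h,\infty)$ with
\[
 D(2^\lambda)\leq(2r\lambda)^{C_2}\qquad(\lambda\geq1)
\]
such that, for every scale $N\geq M$, the distribution $\mu*\xi_N$ is
$(r,2^{-80h}\delta)$-complete at $N$ for some distribution $\xi_N$ supported on
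sums of at most $20h^2$ elements of $D\cap[0,16N]$.
\end{lemma}

\begin{proof}
We assign a \emph{depth} to the scales $N\geq M$, in increasing order. The
scale $M$ has depth $0$. For $N>M$ and $d\geq0$, let $N^{(d)}$ be the largest
scale in $[M,N)$ of depth at most $d$. The possibly empty intervals
\[
 J_d=\bigl(N^{(d-1)}/h,\ N^{(d)}/h\bigr]\qquad(d\geq1)
\]
are pairwise disjoint. The depth of $N$ is the least $d\geq1$ such that at most
one tenth of the integers in $I_N$ have a summand in $J_d$. Each integer has
only $h$ summands, so the depth exists and is at most $10h$.

Put $r_d=2^{10h-d}r$. By induction on $N$, we construct $\xi_N$ such that, if
$N$ has depth $d$, then $\mu*\xi_N$ is $(r_d,2^{-8d}\delta)$-complete at $N$
and $\xi_N$ is supported on sums of at most $2hd$ elements of $D\cap[0,16N]$.
Let $\xi_M$ be the point mass at $0$.

Let $N>M$ have depth $d$, and write $N'=N^{(d-1)}$ and
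$\delta'=2^{-8(d-1)}\delta$. By the induction hypothesis, $\mu'=\mu*\xi_{N'}$
is $(2r_d,\delta')$-complete at $N'$. Let $c'$ be the corresponding integer in
\eqref{eq:complete}. Let $\Omega$ be the set of $u\in I_N$ with no summand in
$J_d$, so that $|\Omega|\geq7.2N$. Take $\omega$ and $\sigma$ as in
Lemma~\ref{lem3}, with $R=2^{10h}r$.

For $n\in[22N,28N)$, the sets $\Omega$ and $n-\Omega$ lie in a common interval
of $12N$ integers. They therefore share at least $2N$ elements, and
$(\omega*\omega)(n)\geq1/(32N)$. Using \eqref{eq:approx} twice, we get
\begin{equation}\label{eq:coarse}
 (\tilde f*\tilde g*\sigma*\sigma)(n)\geq\frac1{32N}-\frac2{RN}\geq\frac1{64N}
 \qquad\bigl(\tilde f,\tilde g\in\cF(N,R),\ n\in[24N,28N)\bigr).
\end{equation}

For $u\in\Omega$, let $u^\flat$ be the sum of those summands of $u$ that exceed
$N^{(d)}/h$. The other summands are at most $N'/h$, so
$0\leq u-u^\flat\leq N'$. Let $\sigma^\flat$ be the image of $\sigma$ under
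$u\mapsto u^\flat$. Define
\[
 \xi_N=\xi_{N'}*\sigma^\flat*\sigma^\flat,\qquad
 D_N=\Sigma_0(\supp\sigma)\cap(N^{(d)}/h,\infty).
\]
The set $D$ will be the union of all the $D_N$, so $\xi_N$ has the required
support.

To prove completeness, let $f,g\in\cF(N,r_d)$. Split $[0,N)$ into blocks
$[x,x+N')$ with $N'\mid x$, and let $\alpha_x$ be the mass of $f$ on the block
starting at $x$. Keep only the blocks with $\alpha_x\geq N'/(2N)$. Their total
mass is at least $1/2$. For each block that is kept, put
\[
 f_x(z)=f(x+z)/\alpha_x\qquad(0\leq z<N').
\]
Then $f_x\in\cF(N',2r_d)$. Let $\tilde f$ be the distribution that is supported
on these blocks, is constant on each, and gives them masses proportional to
$\alpha_x$. Then $\tilde f\in\cF(N,2r_d)\subseteq\cF(N,R)$. Define $\beta_y$,
$g_y$ and $\tilde g$ from $g$ in the same way.

Fix $n\in[24N,28N)$. Let $W$ be the sum of $\alpha_x\beta_y\sigma(u)\sigma(v)$
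over the kept blocks $x,y$ and the $u,v\in\Omega$ with
\[
 0\leq n-x-y-u-v<2N'.
\]
We have $(\tilde f*\tilde g*\sigma*\sigma)(n)\leq4W/N'$, so \eqref{eq:coarse}
gives $W\geq N'/(256N)$. For each term of $W$, the integer
$n-x-y-u^\flat-v^\flat$ lies in $[0,4N')$. Hence
\[
 (f_x*g_y*\mu')(c'+n-x-y-u^\flat-v^\flat)\geq\delta'/N'.
\]
Summing over the terms of $W$, we obtain
\[
 (f*g*\mu*\xi_N)(c'+n)\geq\frac{\delta'W}{N'}\geq\frac{2^{-8d}\delta}N.
\]
This is \eqref{eq:complete} with $c=c'+24N$, and the induction is finished.

It remains to count $D$. If $N_1<N_2$ both have depth $d$, then
$N_1^{(d)}<N_1\leq N_2^{(d)}$. So the map $N\mapsto N^{(d)}$ is injective on
the scales of depth $d$. If $D_N$ meets $[0,2^\lambda]$, then
$N^{(d)}<h2^\lambda$, and there are at most $h\lambda$ scales below
$h2^\lambda$. Thus at most $10h^2\lambda$ of the sets $D_N$ meet
$[0,2^\lambda]$. By \eqref{eq:graded},
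\[
 D(2^\lambda)\leq10h^2\lambda\,(2^{10h}r\lambda)^{C_1}\leq(2r\lambda)^{C_2}
\]
for a suitable $C_2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For each $\ell\geq1$, apply Lemma~\ref{lem1} with $X=2^\ell$ to the set of
elements of $A$ of level $\ell$. Call the resulting sets $L_\ell$ and $S_\ell$,
and put
\[
 B_0=\bigl(A\cap[0,8N_*]\bigr)\cup\bigcup_{\ell\geq1}L_\ell.
\]
Then $0\in B_0$ and
\begin{equation}\label{eq:B0}
 B_0(x)\ll x^{1/j}.
\end{equation}

We attach to each scale $N$ a sequence of levels $\ell_1,\ldots,\ell_h$ and
sets $I_N=Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_h$. Given $Z_{t-1}$, let
$\ell_t$ be the least $\ell$ for which
\[
 |\{u\in Z_{t-1}:\ell(a_t(u))=\ell\}|\geq\frac{|Z_{t-1}|}{20\ell^2}.
\]
Such an $\ell$ exists, because $\sum_{\ell\geq1}1/(20\ell^2)<1/10$. Put
\[
 Z_t=\{u\in Z_{t-1}:\ell(a_t(u))=\ell_t\},\qquad
 Z'_{t-1}=\{u\in Z_{t-1}:\ell(a_t(u))\geq\ell_t\}.
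\]
By the minimality of $\ell_t$, we have $|Z'_{t-1}|\geq\frac9{10}|Z_{t-1}|$. We
also set $Z'_h=Z_h$ and $\ell_0=1$. Then $\ell_0\leq\ell_1\leq\cdots\leq\ell_h$
and
\begin{equation}\label{eq:Z}
 |Z'_t|\geq N(20\ell_t^2)^{-h}\quad(0\leq t\leq h),\qquad
 8N/h\leq2^{\ell_h}\leq16N.
\end{equation}
Moreover,
\begin{equation}\label{eq:levels}
 \ell(a_i(u))=\ell_i\quad(i\leq t),\qquad
 \ell(a_i(u))\geq\ell_{t+1}\quad(i>t)\qquad\text{for }u\in Z'_t.
\end{equation}

Let $G\geq2$ be a constant depending on $h$ and $j$, to be chosen in
Lemma~\ref{lem7}. We call $t$ a \emph{cut} of $N$ if $t\in\{0,h\}$, or if
$0<t<h$ and $\ell_{t+1}>G\ell_t$. Consecutive cuts $s<t$ satisfy
\begin{equation}\label{eq:cuts}
 \ell_t\leq G^h\ell_{s+1},\qquad \ell_s\leq1+\ell_{s+1}/G.
\end{equation}
If $t<h$ is a cut of $N$, we say that $\kappa=(\ell_1,\ldots,\ell_t)$ is a
\emph{key} of $N$. Let $M(\kappa)$ be the least scale having the key $\kappa$.
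For the empty key this scale is $N_*$. A pair $(N,t)$, where $t\geq1$ is a cut
of $N$, is \emph{active} if either $t=h$, or $t<h$ and
$N=M(\ell_1,\ldots,\ell_t)$.

Finally, put
\[
 r(\ell)=2^{10h\ell},\qquad
 \delta_t=2^{-90h(t+1)},\qquad
 \varepsilon=\delta_h,\qquad
 k_t=tj+(t+1)(20h^2+4h).
\]

\begin{lemma}\label{lem6}
There is a set $B_1\subseteq A$ such that $B'=B_0\cup B_1$ has the following
properties.
\begin{enumerate}
\item[(a)] For every active pair $(N,t)$, there is a distribution that is
$(2^{10h}r(\ell_t),2^{80h}\delta_t)$-complete at $N$ and is supported on sums
of at most $k_t-20h^2$ elements of $B'\cap[0,64^{t+1}N]$.
\item[(b)] For every key $\kappa=(\ell_1,\ldots,\ell_t)$ and every scale
$N\geq M(\kappa)$, there is a distribution that is
$(r(\ell_t),\delta_t)$-complete at $N$ and is supported on sums of at most
$k_t$ elements of $B'\cap[0,64^{t+1}N]$.
\end{enumerate}
\end{lemma}

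\begin{proof}
We use induction on $t$, and build $B_1$ along the way.

Let $t=0$. The uniform distribution on $[N_*,8N_*)$ is $(r,1/7)$-complete at
$N_*$ for every $r$, with $c=3N_*$. It is supported on
$h(A\cap[0,8N_*])$. Apply Lemma~\ref{lem5} to it with $r=r(1)$, and put the
resulting set $D_\varnothing$ into $B_1$. This proves (b) for the empty key.

Now let $(N,t)$ be active, and let $s$ be the cut of $N$ preceding $t$. We
choose two subsets of $I_N$.

On $Z_s$, the tuple $(a_1(u),\ldots,a_s(u))$ takes at most $4^{h\ell_s}$
values. Since $20\ell^2\leq2^{5\ell}$, it follows from \eqref{eq:Z} that this
tuple is constant on some set $Q\subseteq Z'_s$ with
\[
 |Q|\geq2^{-7h\ell_s}N.
\]
Next, choose $z_i\in S_{\ell_i}$ for $s<i\leq t$, independently and uniformly.
By Lemma~\ref{lem1} and \eqref{eq:levels}, each $u\in Z'_t$ satisfies
\begin{equation}\label{eq:covered}
 a_i(u)+z_i\in j(L_{\ell_i}\cup\{0\})\qquad(s<i\leq t)
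\end{equation}
with probability at least $2^{-h}$. Hence we can fix the $z_i$ and a set
$\Omega\subseteq Z'_t$ on which \eqref{eq:covered} holds and
$(a_1(u),\ldots,a_s(u))$ is constant, with
\[
 |\Omega|\geq N/\rho,\qquad
 \rho=(40\,\ell_t^2\,4^{\ell_s})^h\leq r(\ell_t).
\]

Let $\omega$ and $\psi$ be the uniform distributions on $\Omega$ and $Q$, and
write $r^*=2^{10h}r(\ell_t)$. We take three further distributions:
\begin{itemize}
\item $\sigma$, given by Lemma~\ref{lem3} for $\Omega$ with $R=r^*/\varepsilon$;
\item $\tau$, given by Lemma~\ref{lem4} for $\Omega$ with the parameters $r^*$,
$\rho$ and $\varepsilon$;
\item $\sigma'$, given by Lemma~\ref{lem3} for $Q$ with
$R=\rho\,r(\ell_s)/\varepsilon$.
\end{itemize}
Put the sets
\begin{equation}\label{eq:added}
 \Sigma_t(\supp\sigma),\qquad\Sigma_s(\supp\tau),\qquad\Sigma_s(\supp\sigma')
\end{equation}
into $B_1$.

Let $f,g\in\cF(N,r^*)$. In the convolution $f*g*\sigma*\tau*\sigma'*\sigma'$,
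first replace $\sigma$ by $\omega$, using \eqref{eq:approx} for the pair $f,g$.
Then replace $\tau$ by $\omega$, using Lemma~\ref{lem4}. Then replace each
$\sigma'$ by $\psi$, using \eqref{eq:approx} for the pair $\omega,\omega$. Each
replacement changes the convolution by at most $\varepsilon/N$ at every point.
Therefore
\begin{equation}\label{eq:chain}
 \|f*g*\sigma*\tau*\sigma'*\sigma'-F*\psi\|_\infty\leq\frac{4\varepsilon}N,
 \qquad F=f*g*\omega*\omega*\psi.
\end{equation}
Both $F$ and $\psi$ are supported on $[0,50N)$ and are bounded by
$2^{7h\ell_s}/N$. Hence they belong to $\cF(64N,r(\ell_s))$.

The tuple $(\ell_1,\ldots,\ell_s)$ is a key of $N$, so (b) applies to it at the
scale $64N$. Let $\mu$ be the distribution obtained. There is an integer $c$,
independent of $f$ and $g$, such that $F*\psi*\mu\geq\delta_s/(64N)$ on
$[c,c+256N)$. We have
\[
 \frac{\delta_s}{64}-4\varepsilon\geq\frac{\delta_s}{128}\geq2^{80h}\delta_t.
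\]
So \eqref{eq:chain} shows that
\[
 \nu=\sigma*\tau*\sigma'*\sigma'*\mu
\]
is $(r^*,2^{80h}\delta_t)$-complete at $N$.

We now translate the first four factors. The sum $a_1(u)+\cdots+a_s(u)$ is
constant on $\Omega$ and on $Q$. Subtracting these constants moves $\tau$ and
$\sigma'$ onto sums of at most $h$ elements of the last two sets in
\eqref{eq:added}. For $\sigma$, we subtract the constant and add
$z_{s+1}+\cdots+z_t$. By \eqref{eq:covered}, this moves $\sigma$ onto sums of
$(t-s)j$ elements of $B_0$ and $h-t$ elements of $\Sigma_t(\supp\sigma)$. All
these elements are at most $16N$, while those used by $\mu$ are at most
$64^{s+2}N\leq64^{t+1}N$. The total number of elements is at most
\[
 (t-s)j+4h+k_s\leq k_t-20h^2.
\]
Thus a translate of $\nu$ satisfies (a).

Finally, let $\kappa$ be a key of length $t$ with $1\leq t<h$. The pair
$(M(\kappa),t)$ is active. Apply Lemma~\ref{lem5}, with $r=r(\ell_t)$, to the
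distribution given by (a) for this pair, and put the resulting set $D_\kappa$
into $B_1$. This proves (b) for $\kappa$.
\end{proof}

\begin{lemma}\label{lem7}
If $G$ is large enough in terms of $h$ and $j$, then the set $B_1$ constructed
above satisfies $B_1(x)\ll x^{1/j}$.
\end{lemma}

\begin{proof}
We count the elements of $B_1$ in $[0,2^\lambda]$. The set $D_\varnothing$
contributes $O_h(\lambda^{C_2})$. Every other element comes from an active pair
$(N,t)$, in one of three ways. As before, $s$ is the cut preceding $t$. In what
follows, $C_3\geq C_2$ is a sufficiently large constant that depends only on
$h$, and not on $G$.

\noindent\textbf{Case 1.} The set $\Sigma_t(\supp\sigma)$ meets
$[0,2^\lambda]$. Then $t<h$, and \eqref{eq:levels} gives
$G\ell_t<\ell_{t+1}\leq\lambda$. By \eqref{eq:graded}, the contribution is
$O_h((2^{\ell_t}\lambda)^{C_3})$.

\noindent\textbf{Case 2.} We have $t<h$, and the set $D_\kappa$ for
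$\kappa=(\ell_1,\ldots,\ell_t)$ meets $[0,2^\lambda]$. Its elements exceed
$N/h$, so \eqref{eq:Z} gives $2^{\ell_{t+1}}\leq16N<16h2^\lambda$. Hence
$G\ell_t\leq\lambda+h+4$. By Lemma~\ref{lem5}, the contribution is again
$O_h((2^{\ell_t}\lambda)^{C_3})$.

\noindent\textbf{Case 3.} The set
$\Sigma_s(\supp\tau)\cup\Sigma_s(\supp\sigma')$ meets $[0,2^\lambda]$. Then
$\ell_{s+1}\leq\lambda$ by \eqref{eq:levels}. By \eqref{eq:cuts}, we have
$\ell_s\leq1+\lambda/G$ and $\ell_t\leq G^h\lambda$. The support of $\tau$ has
$O_h(\rho^2\ell_t)$ points, and $\sigma'$ was obtained with
$R\ll_h\rho\,r(\ell_s)$. So the contribution is
$O_h((2^{\ell_s}\ell_t\lambda)^{C_3})$.

In all three cases the pair contributes
$O_{h,G}(2^{C_3\lambda/G}\lambda^{2C_3})$ elements, and
$\ell_t\ll_{h,G}\lambda$. An active pair with $t<h$ is determined by
$(\ell_1,\ldots,\ell_t)$. For $t=h$, the scale $N$ is a power of two not
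exceeding $h2^{\ell_h}$, by \eqref{eq:Z}. Hence only $O_{h,G}(\lambda^h)$
active pairs contribute. Taking $G=2C_3j$, we obtain
\[
 B_1(2^\lambda)\ll2^{\lambda/(2j)}\lambda^{2C_3+h}\ll2^{\lambda/j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put
\[
 k'=k_h-20h^2=hj+20h^3+4h^2+4h,\qquad K=2k'\cdot64^{h+1}.
\]
Let $N$ be any scale. The pair $(N,h)$ is active, and $2^{10h}r(\ell_h)\geq N$
by \eqref{eq:Z}. So in Lemma~\ref{lem6}(a) we may take both $f$ and $g$ to be
the point mass at $0$. We obtain an integer $c_N$ with
\[
 [c_N,c_N+4N)\subseteq k'B',\qquad0\leq c_N\leq KN/2.
\]

For every scale $N$ and every integer $1\leq m<2K$, take those summands of $mN$
that exceed $N/h$. Let $B_2$ be the set of all these elements. Only the scales
$N<hx$ contribute elements up to $x$, and each contributes at most $2Kh$ of
them. Hence $B_2(x)\ll\log2x$. By \eqref{eq:B0} and Lemma~\ref{lem7}, the set
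$B=B'\cup B_2$ satisfies $B(x)\ll x^{1/j}$.

Let $n\geq KN_*$, and choose the scale $N$ with $KN\leq n<2KN$. Then
$m=\lfloor(n-c_N)/N\rfloor$ satisfies $1\leq m<2K$. Let $v\in hB$ be the sum of
the summands of $mN$ that exceed $N/h$. Since $mN-N\leq v\leq mN$, we have
$n-v\in[c_N,c_N+2N)$. Therefore $n\in(k'+h)B$. As $0\in B$ and
$k'+h\leq hj+25h^3$, the set $B$ is a subbasis of order $hj+25h^3$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Choose primes $p_1<p_2<\cdots$ with $p_i\geq(2p_1\cdots p_{i-1})^i$, and put
$p_i=1$ for $i\leq0$. Define
\[
 q_i=p_{i-1}p_{i-2}\cdots p_{i-h+1},\qquad
 A_i=\{q_iy:0\leq y\leq2p_i\},\qquad
 A=\bigcup_{i\geq1}A_i.
\]
Note that $p_m$ divides every element of $A_i$ when $m<i<m+h$.

\begin{lemma}\label{lem8}
The set $A$ is an asymptotic basis of order $h$.
\end{lemma}

\begin{proof}
Let $T_i=\sum_{1\leq m<i}q_mp_m$. Then $T_i\leq(i-1)p_1\cdots p_{i-1}\leq p_i$,
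so $T_{i+1}\leq2q_ip_i$. Suppose that $i\geq h$ and $T_i\leq n<T_{i+1}$. For
$m=i-h+1,\ldots,i-1$ in turn, choose $b_m=q_my_m$ with $0\leq y_m<p_m$ and
\[
 b_{i-h+1}+\cdots+b_m\equiv n\pmod{p_m}.
\]
This is possible because $p_m\nmid q_m$. The later terms are divisible by
$p_m$. Hence $n-b_{i-h+1}-\cdots-b_{i-1}$ is a multiple of $q_i$. It lies in
$[0,2q_ip_i]$, so it belongs to $A_i$. Thus $n\in hA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $B$ be a subbasis of $A$ of order $k$ with $B(x)\ll x^\gamma$. Put
$J=\lfloor k/h\rfloor$, and suppose that $\gamma J<1$.

Let $i$ be large, and write an integer $n<p_i$ in $kB$ as a sum of $k$ elements
of $B$. The nonzero elements of $A_m$ with $m>i$ are at least $p_i$. So we can
assign each term to one set $A_m$ that contains it, with $m\leq i$. For some
$m\in(i-h,i]$, at most $J$ terms are assigned to $A_m$. Since
$\max A_m\leq p_m^{1+1/m}$, there are $O(p_m^{(1+1/m)\gamma J})$ possibilities
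for their sum. The terms assigned to larger indices are divisible by $p_m$. The
terms assigned to smaller indices have sum at most
$2kp_1\cdots p_{m-1}\leq kp_m^{1/m}$. Consequently, $n$ lies in one of
\[
 O\bigl(p_m^{\gamma J+(\gamma J+1)/m}\bigr)=o(p_m)
\]
residue classes modulo $p_m$, and these classes depend only on $m$. Summing
over the $h$ values of $m$, we get $|kB\cap[0,p_i)|=o(p_i)$ as $i\to\infty$.
This is impossible for an asymptotic basis of order $k$. Hence
$\gamma J\geq1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $N$ be a large scale. In this section random variables take values in
$\Z/N\Z$. We write $H$ for Shannon entropy and $\mathrm{KL}$ for relative
entropy. For independent $X,Y,Z$, the inequality of Kaimanovich and Vershik
\cite{KV} states that
\begin{equation}\label{eq:KV}
 H(X+Y+Z)-H(Y+Z)\leq H(X+Y)-H(Y).
\end{equation}
Let $X$ be the residue of $a_i(u)$, where $u\in[N,2N)$ and $i\in[1,h]$ are
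chosen independently and uniformly. Let $X_m$ denote a sum of $m$ independent
copies of $X$.

\begin{lemma}\label{lem9}
For every $m\geq1$, we have $H(X_{hm})\geq(1-h/m)\log N$.
\end{lemma}

\begin{proof}
By \eqref{eq:KV}, the differences $H(X_{m+1})-H(X_m)$ do not increase with $m$.
All the entropies lie between $0$ and $\log N$. Hence
\[
 \frac1N\sum_{u=N}^{2N-1}\sum_{i=1}^h
 \mathrm{KL}\bigl(X_m+a_i(u)\,\|\,X_{m+1}\bigr)
 =h\bigl(H(X_{m+1})-H(X_m)\bigr)\leq\frac hm\log N.
\]
Relative entropy is additive over independent coordinates, and does not
increase when the coordinates are added together. So for each fixed $u$,
\[
 \mathrm{KL}\bigl(X_{hm}+u\,\|\,X_{hm+h}\bigr)
 \leq\sum_{i=1}^h\mathrm{KL}\bigl(X_m+a_i(u)\,\|\,X_{m+1}\bigr).
\]
Since $u$ runs through all residues modulo $N$, the average of the left side is
\[
 -H(X_{hm})-\frac1N\sum_{y\in\Z/N\Z}\log\Pr(X_{hm+h}=y)
 \geq\log N-H(X_{hm}),
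\]
by Jensen's inequality. Combining the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $P$ be the image of $A\cap[0,2N)$ in $\Z/N\Z$. Run the procedure from the
proof of Lemma~\ref{lem1} in this group, with $K=\lceil N^{1/j}\log N\rceil$
and with the proportion $1/2$ replaced by $1/\log N$. Each completed step
multiplies $|S_t|$ by more than $N^{1/j}$, so the procedure stops at some
$t<j$. Write $S=S_t$ and $T=T_t$. Then $|T|<K$, and for every $a\in P$ at most
$|S|/\log N$ elements of $a+S$ lie outside $T+S$. Every element of $S$ is a sum
of fewer than $j$ elements from a fixed subset of $P$ of size at most $jK$.

Let $Y$ be uniform on $S$ and independent of the other variables. Conditioning
on whether $X+Y\in T+S$, we find that for large $N$,
\[
 H(X+Y)\leq\log2+\log(K|S|)+1\leq H(Y)+\frac2j\log N.
\]
By \eqref{eq:KV},
\[
 H(X_{hm})\leq H(Y+X_{hm})\leq\log|S|+\frac{2hm}j\log N.
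\]
Taking $m=\lceil\sqrt j\rceil$ and using Lemma~\ref{lem9}, we obtain
\[
 |S|\geq N^{1-5h/\sqrt j}.
\]

Let $V$ be a nonempty subset of $\Z/N\Z$. If a union of translates of $V$ has
at most $N/2$ elements, then by averaging some further translate adds at least
$|V|/2$ new elements. Hence $\lceil2N^{1/j}\rceil$ suitable translates of $V$
cover at least $\min\{N/2,N^{1/j}|V|\}$ elements. Starting from $S$ and
repeating this $\lceil5h\sqrt j\rceil$ times, we reach a set with at least
$N/2$ elements. By averaging again, $1+\log_2N$ translates of that set cover
the group.

Each translation is by the residue of some $u\in[N,2N)$, which is a sum of $h$
elements of $A\cap[0,2N)$. Put $k'=j+h(\lceil5h\sqrt j\rceil+1)$. We have found
a set $E_N\subseteq A\cap[0,2N)$, with $0\in E_N$ and
$|E_N|\ll N^{1/j}\log N$, such that $k'E_N$ meets every residue class modulo
$N$.

Since $k'E_N\subseteq[0,2k'N)$, every $n\in[4k'N,8k'N)$ is the sum of an
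element of $k'E_N$ and an integer $mN$ with $1\leq m<8k'$. Add the summands of
all these integers $mN$ to $E_N$. Then
\[
 [4k'N,8k'N)\subseteq(k'+h)E_N,\qquad k'+h\leq j+7h^2\sqrt j\leq k.
\]
This holds for all scales $N\geq N_1$, say. Let $n_1=4k'N_1$, and let $B_x$ be
the union of the sets $E_N$ over the scales $N_1\leq N\leq x$. Then
$|B_x|\ll x^{1/j}\log x$ and $[n_1,x]\subseteq kB_x$, as required.
\end{proof}

\end{document}
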